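\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hh}{\widehat{h}}

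\title[Wild B\"ottcher logarithms and $p$-adic canonical heights]{Transcendence of Wild B\"ottcher Logarithms and of $p$-adic Canonical Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $p$ be a prime, and let $f$ be a polynomial over $\Qbar$ whose degree is divisible by $p$, so that $\infty$ is a wild superattracting fixed point. We prove a Hermite--Lindemann theorem for its B\"ottcher coordinate $\Phi_f$: unless $f$ is conjugate to a power map or to a signed Chebyshev polynomial, the number
\[
        \log_p\Phi_f(a)
\]
is transcendental for every algebraic $a$ that is $p$-adically close to $\infty$. More generally, a rational linear combination of such logarithms, for polynomials of the same degree, and of logarithms of algebraic numbers is zero or transcendental. This yields the $p$-adic analogue of Silverman's conjecture on canonical heights for every polynomial at every wild prime: the $p$-adic canonical height of an algebraic point is zero or transcendental. For $z^2+1/2$, the $2$-adic canonical height of every rational number is transcendental. The proof combines Mahler's method with Siegel's. We also obtain an approximation measure and an extension to several variables that covers H\'enon maps.
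\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
By B\"ottcher's theorem \cite{Bottcher,Milnor}, a polynomial $f$ of degree $d\ge2$ has a coordinate $\Phi_f$ near infinity that satisfies
\[
        \Phi_f\bigl(f(z)\bigr)=\Phi_f(z)^d.
\]
The logarithm of this coordinate measures the rate at which orbits escape. When $f$ and $a$ are algebraic, the escape rates at the various places add up to the canonical height $\hh_f(a)$ of Call and Silverman \cite{CallSilverman}. Silverman conjectured that $\hh_f(a)$ is always zero or transcendental; see \cite[Conjecture~1.1]{Nguyen}. The conjecture follows from Lindemann's theorem if $f$ is \emph{integrable}, that is, linearly conjugate to $z^d$ or to $\pm C_d$, where $C_d$ is the Chebyshev polynomial. It also follows from that theorem if the orbit is bounded at all archimedean places. The difficulty lies in the remaining case, where the logarithm of a transcendental B\"ottcher value appears. As Nguyen points out, even for $z^2+1/2$ no specific rational number is known to have irrational canonical height.

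Over $p$-adic fields, B\"ottcher coordinates have been applied to Galois groups of iterates and to heights in families \cite{Ingram,DGKNTY}. The \emph{wild} case $p\mid d$ has received separate attention, because the coefficients of $\Phi_f$ then acquire powers of $p$ in their denominators. These denominators, and the radii of convergence that they determine, were studied by Salerno and Silverman \cite{SalernoSilverman}, by Fu and Nie \cite{FuNie}, and by Ren \cite{Ren}. In this paper we pass from the coefficients of a wild B\"ottcher coordinate to its values. We show that wildness makes the $p$-adic counterpart of Silverman's conjecture provable.

Fix a prime $p$ and an embedding $\Qbar\subset\Cp$. Let $\log_p$ be the Iwasawa logarithm on $\Cp^\times$, normalized by $\log_pp=0$. For $f\in\Qbar[z]$ and $a\in\Cp$, define the \emph{B\"ottcher logarithm} by
\[
        \ell_f(a):=
        \begin{cases}
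        d^{-k}\log_p\Phi_f\bigl(f^k(a)\bigr)\quad(k\text{ large}),&\text{if the orbit of $a$ is unbounded},\\
        0,&\text{otherwise}.
        \end{cases}
\]
For $p\mid d$, Proposition~\ref{prop:unique} characterizes $\ell_f$ by the usual properties of a local canonical height. For any prime $q$, and for $f$ and $a$ defined over $\C_q$, put
\[
        \gamma_{f,q}(a):=\lim_{j\to\infty}d^{-j}\max\bigl\{0,-\ord_qf^j(a)\bigr\}.
\]
This is a nonnegative rational number, and it is positive exactly when the orbit is unbounded. If $f$ and $a$ are defined over a number field $K$, we define the \emph{$p$-adic canonical height} as the finite sum
\begin{equation}\label{eq:height}
        \hh_{f,p}(a):=\frac1{[K:\Q]}\Biggl(\ \sum_{\sigma\colon K\to\Cp}\ell_{f^\sigma}(\sigma a)
        +\sum_{q\ne p}\ \sum_{\sigma\colon K\to\C_q}\gamma_{f^\sigma,q}(\sigma a)\log_pq\Biggr).
\end{equation}
It does not depend on $K$, and $\hh_{f,p}(f(a))=d\,\hh_{f,p}(a)$. Formula \eqref{eq:height} is the local decomposition of $\hh_f(a)$, with the places above $p$ in the role of the archimedean places. It is modeled on the cyclotomic $p$-adic height of an elliptic curve \cite{MazurSteinTate}; see \cite{BMS} for a general framework.

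The values of $\Phi_f$ itself have been studied by Mahler's method \cite{Mahler1929}. Becker and Bergweiler \cite{BeckerBergweiler} proved their transcendence over $\C$. Nguyen \cite{Nguyen} showed that a product of integer powers of such values, for non-integrable polynomials of the same degree, is transcendental or a root of unity. Xie \cite{Xie} proved this at an arbitrary place and determined when a root of unity occurs. These theorems describe the $\Q$-linear relations among B\"ottcher logarithms, but they do not decide whether a given logarithm is irrational. To our knowledge, $\ell_f(a)$ was not known to be transcendental for any non-integrable $f$ and any algebraic $a$.

\medskip
\noindent\emph{Why the logarithm needs a new argument.}
If $\log_p\Phi_f(a)$ were a nonzero algebraic number, then a power of $\Phi_f(a)$ would have the form $\alpha\exp(\beta)$ with $\alpha,\beta$ algebraic and nonzero. Both sides are already known to be transcendental \cite{Mahler1933,Xie}, so there is no immediate contradiction. Along the orbit the equality becomes
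\begin{equation}\label{eq:basic}
        \exp(s_j)\,U(w_j)=y_j,
\end{equation}
where $U$ is a fixed power series, $w_j=1/f^j(a)$, $s_j=d^j\beta$, and $y_j$ is algebraic. Replacing $U(w_j)$ by $1$ leaves an approximation to $\exp(s_j)$ that is in general too weak to be excluded. One has to use the expansion of $U$ to high order.

\medskip
\noindent\emph{Method.}
We treat $U$ as in Mahler's method, with a fixed finite-dimensional space of polynomials. We treat the exponential as in Siegel's method \cite{Shidlovskii}, with Pad\'e approximants of growing degree whose coefficients lie in that space. A subspace of minimal slope is chosen so that a Wronskian estimate gives the required nonvanishing. Wildness enters through the fact that $d^j$ tends to $0$ in $\Cp$, at a rate comparable to its height.

Several ingredients have precedents. The dimension count is of the kind used in \cite{Nguyen,Xie}. The Wronskian estimate is a constant-coefficient case of Shidlovskii's lemma for several solutions \cite{BertrandBeukers,FischlerRivoal}. Subspaces of extremal slope are familiar from the work of Faltings and W\"ustholz \cite{FaltingsWustholz}. A gain from arguments $p$-adically close to $1$ also occurs in the theory of linear forms in logarithms \cite{Bugeaud}.

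We begin with the result on heights.

\begin{theorem}[Transcendence of $p$-adic canonical heights]\label{thm:height}
Let $K$ be a number field, let $f\in K[z]$ have degree $d\ge2$ with $p\mid d$, and let $a\in K$. Then $\hh_{f,p}(a)$ is zero or transcendental. If $f$ is non-integrable, then $\hh_{f,p}(a)=0$ if and only if the orbit of $a$ is bounded at every finite place of $K$.
\end{theorem}

Over $\Q$ this has an elementary formulation.

\begin{corollary}[Numerators of rational orbits]\label{cor:numerators}
Let $f\in\Z[1/p][z]$ be monic and non-integrable, of degree $d\ge2$ with $p\mid d$. Suppose that $a\in\Q$ has a $p$-adically unbounded orbit, and let $A_j$ be the numerator of $f^j(a)$. Then
\[
        \hh_{f,p}(a)=\lim_{j\to\infty}d^{-j}\log_pA_j,
\]
and this number is transcendental. For $p=2$ and $f(z)=z^2+1/2$, this applies to every $a\in\Q$.
\end{corollary}

Both statements come from the following local theorem. Here $h$ is the absolute logarithmic Weil height.

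\begin{theorem}[Hermite--Lindemann for wild B\"ottcher coordinates]\label{thm:HL}
Let $f_1,\ldots,f_n\in\Qbar[z]$ have the same degree $d\ge2$, with $p\mid d$. Let $a_i\in\Qbar$, $c_i\in\Q$ and $\alpha\in\Qbar^\times$, and put
\[
        \lambda:=c_1\ell_{f_1}(a_1)+\cdots+c_n\ell_{f_n}(a_n)+\log_p\alpha.
\]
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The number $\lambda$ is zero or transcendental.
\item For every $D\ge1$ and $\varepsilon>0$, all but finitely many $\beta\in\Qbar$ of degree at most $D$ satisfy
\[
        |\lambda-\beta|>\exp\bigl(-e^{\varepsilon h(\beta)}\bigr).
\]
\item Suppose that every $f_i$ is non-integrable. If $\sum_ic_i\gamma_{f_i,p}(a_i)\ne0$ or $\log_p\alpha\ne0$, then $\lambda$ is transcendental.
\end{enumerate}
In particular, if $f\in\Qbar[z]$ is non-integrable of degree divisible by $p$, then $\ell_f(a)$ is transcendental for every algebraic $a$ with unbounded orbit in $\Cp$.
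\end{theorem}

The main work is an approximation theorem that rules out \eqref{eq:basic}. It requires no functional equation for $U$ and no bound on the heights of its coefficients.

\begin{theorem}[Approximation with an analytic perturbation]\label{thm:approx}
Let $K\subset\Qbar$ be a number field. Let $U\in K[\![X_1,\ldots,X_n]\!]$ converge near the origin of $\Cp^n$, with $U(0)=1$. Let $A\ge1$ be an integer, and put $C=(5A^3)^{n+3}$. For every sufficiently large real number $H$ the following holds. If $s,y\in\Qbar$ and $w\in\Qbar^n$ satisfy $[K(s,y,w):\Q]\le A$ and
\begin{equation}\label{eq:hyp}
\begin{aligned}
        &h(y)\le AH,\qquad h(w)\le AH,\qquad \|w\|\le e^{-H/A},\\
        &h(s)\le A\log H,\qquad 0<|s|\le H^{-1/A},
\end{aligned}
\end{equation}
then
\[
        \bigl|\exp(s)\,U(w)-y\bigr|\ge e^{-CH}.
\]
\end{theorem}

Since $U$ may depend on several variables, the same estimate applies in higher dimension.

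\begin{theorem}[Extension to several variables]\label{thm:several}
Let $F=(F_0,\ldots,F_n)$ be a tuple of homogeneous polynomials over $\Qbar$ in $n+1$ variables, of degree $d\ge2$ with $p\mid d$. Assume that $F$ fixes $(1,0,\ldots,0)$ and that the induced rational map of $\mathbb P^n$ has nilpotent differential at the corresponding point. Let $x\in\Qbar^{n+1}$, write $F^j(x)=(x_{j,0},\ldots,x_{j,n})$, and assume that, for some $c>0$ and all large $j$,
\[
        x_{j,0}\ne0,\qquad |x_{j,i}/x_{j,0}|\le e^{-cd^j}\quad(1\le i\le n).
\]
Then
\[
        G_F(x):=\lim_{j\to\infty}d^{-j}\log_px_{j,0}
\]
exists and is zero or transcendental. Parts \textup{(a)} and \textup{(b)} of Theorem~\ref{thm:HL} remain true when a rational linear combination of such limits, all for the same $d$, is added to $\lambda$.
\end{theorem}

\begin{remark}[The degree-$p^e$ family]\label{rem:Ren}
In the coordinate $x=1/z$, the polynomial $z^{p^e}-p^{r+e}z^{p^e-1}$ becomes
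\[
        x^{p^e}+p^{r+e}x^{p^e+1}+p^e\sum_{i\ge1}p^{ei+r(i+1)}x^{p^e+1+i}.
\]
For $p$ odd, $e\ge2$ and $r\ge0$, this is one of the perturbations whose B\"ottcher coefficients are described in \cite[Theorem~1.5]{Ren}. The polynomial is non-integrable, because it has two finite critical points and one of them is multiple. Thus Theorem~\ref{thm:HL}(c) applies to it. The unperturbed germ $x^{p^e}+p^{r+e}x^{p^e+1}$ is not covered, since its global degree exceeds its local degree.
\end{remark}

We use the following conventions. The absolute value on $\Cp$ satisfies $|p|=1/p$, and $\|w\|=\max_i|w_i|$. The height of $w\in\Qbar^n$ is that of $(1:w_1:\cdots:w_n)$. The \emph{house} of an algebraic number is the largest complex absolute value of its conjugates. A power series is \emph{convergent} if it converges on some $p$-adic neighborhood of the origin. Liouville's inequality is used in the form
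\begin{equation}\label{eq:liouville}
        \log|\alpha|\ge-[\Q(\alpha):\Q]\,h(\alpha)\qquad(\alpha\in\Qbar^\times).
\end{equation}

Section~\ref{sec:bottcher} derives the relation \eqref{eq:basic}. Sections~\ref{sec:stable}--\ref{sec:proof-approx} involve no dynamics: they construct the auxiliary space and the Pad\'e approximants, and prove Theorem~\ref{thm:approx}. The results on polynomials are deduced in Section~\ref{sec:proof-main}. Section~\ref{sec:several} proves Theorem~\ref{thm:several} and applies it to H\'enon maps.

The prime $2$ is allowed everywhere. The hypothesis $p\mid d$ is essential to the argument, because $d^j$ is not small at any other place. We therefore obtain nothing new at tame primes, and Silverman's conjecture for the real-valued height remains open.

\section{B\"ottcher logarithms and structural lemmas}\label{sec:bottcher}
Fix $d\ge2$ with $p\mid d$, and let $f\in\Qbar[z]$ have degree $d$. Let $K$ be a number field containing the coefficients of $f$ and a $(d-1)$-th root $\kappa$ of its leading coefficient. We recall the basic facts from \cite[Section~2.4]{FavreGauthier} and \cite[Section~2.2]{Nguyen}. The B\"ottcher coordinate is unique up to a $(d-1)$-th root of unity, and it has the form
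\[
        \Phi_f(z)=\kappa z\,\varphi(1/z),\qquad \varphi\in1+XK[\![X]\!],
\]
with $\varphi$ convergent. For $R$ large, the region $\Omega_f=\{z\in\Cp:|z|>R\}$ is mapped into itself by $f$, the functional equation holds on it, and
\begin{equation}\label{eq:growth}
        |\Phi_f(z)|=|\kappa z|>1,\qquad |\kappa f^j(z)|=|\kappa z|^{d^j}\qquad(z\in\Omega_f).
\end{equation}
Every unbounded orbit enters $\Omega_f$, so $\ell_f$ is well defined. Moreover $\gamma_{f,p}(z)=-\ord_p\Phi_f(z)$ on $\Omega_f$.

The first proposition justifies the definition of $\ell_f$. It is not needed in the later proofs.

\begin{proposition}[Characterization of $\ell_f$]\label{prop:unique}
The function $\ell_f$ is the only function $\ell\colon\Cp\to\Cp$ such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\ell\circ f=d\,\ell$;
\item $\ell(z)=\log_pz+c+O(1/|z|)$ as $z\to\infty$, for some constant $c$;
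\item $\ell$ is bounded on the set of points with bounded orbit.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $\ell_f$ has these properties by construction. Let $\psi$ be the difference of two such functions. Then $\psi\circ f=d\psi$ and $\psi(z)=c'+O(1/|z|)$, which forces $c'=0$. If $z$ has unbounded orbit, then $\psi(z)=d^{-j}\psi(f^j(z))\to0$ by \eqref{eq:growth}. If $z$ has bounded orbit, choose $z_j$ with $f^j(z_j)=z$. Then $\psi(z)=d^j\psi(z_j)\to0$ by (iii), because $|d|<1$.
\end{proof}

We now isolate the property of $\ell_f(a)$ that the transcendence proof uses.

\begin{definition}\label{def:L}
An \emph{approximation datum} consists of a number field $K$, a convergent series $U\in K[\![X_1,\ldots,X_n]\!]$ with $U(0)=1$, and points $y_j\in K^\times$ and $w_j\in K^n$, given for all large $j$, such that
\[
        h(y_j)+h(w_j)=O(d^j),\qquad \|w_j\|\le e^{-cd^j}
\]
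for some $c>0$. Let $\cL_d$ be the set of $\lambda\in\Cp$ for which there are an approximation datum and an integer $m\ge1$ with
\begin{equation}\label{eq:L}
        \exp(md^j\lambda)\,U(w_j)=y_j\qquad\text{for all large }j.
\end{equation}
\end{definition}

Since $p\mid d$, the exponential in \eqref{eq:L} converges for large $j$.

\begin{lemma}[Closure properties]\label{lem:closure}
The set $\cL_d$ is a $\Q$-vector space. If $\xi\in\Cp^\times$ satisfies $\xi^{d^j}U(w_j)=y_j$ for some approximation datum and all large $j$, then $\log_p\xi\in\cL_d$.
\end{lemma}
\begin{proof}
The datum $U=1$, $w_j=0$, $y_j=1$ shows that $0\in\cL_d$. Raising \eqref{eq:L} to a power replaces $m$ by any multiple of it. Hence two elements of $\cL_d$ may be given the same $m$. Multiplying their relations, with disjoint sets of variables, shows that their sum lies in $\cL_d$. Inverting \eqref{eq:L} gives $-\lambda\in\cL_d$. Finally, \eqref{eq:L} for $(\lambda,m)$ is the same as \eqref{eq:L} for $(\lambda/k,km)$.

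For the second assertion, choose integers $m\ge1$ and $k$ with $|p^{-k}\xi^m-1|<p^{-1/(p-1)}$. Then $\xi^m=p^k\exp(m\log_p\xi)$, and therefore
\[
        \exp(md^j\log_p\xi)\,U(w_j)^m=p^{-kd^j}y_j^m.
\]
The right side has height $O(d^j)$.
\end{proof}

\begin{proposition}\label{prop:member}
The space $\cL_d$ contains $\log_p\alpha$ for every $\alpha\in\Qbar^\times$. It contains $\ell_f(a)$ for every $f\in\Qbar[z]$ of degree $d$ and every $a\in\Qbar$.
\end{proposition}
\begin{proof}
For $\log_p\alpha$, apply Lemma~\ref{lem:closure} with $U=1$, $w_j=0$ and $y_j=\alpha^{d^j}$. For $\ell_f(a)$, we may assume that the orbit is unbounded. After replacing $a$ by an iterate, we may also assume that $a\in\Omega_f$. Put $x_j=f^j(a)$. Then
\[
        \Phi_f(a)^{d^j}\,\varphi(1/x_j)^{-1}=\kappa x_j.
\]
One has $h(x_j)=O(d^j)$, because $h\circ f\le d\,h+O(1)$. By \eqref{eq:growth}, the choices $U=1/\varphi$, $w_j=1/x_j$ and $y_j=\kappa x_j$ form an approximation datum. Lemma~\ref{lem:closure} applies again.
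\end{proof}

\section{A stable space of auxiliary polynomials}\label{sec:stable}
In this section and the next, we fix $K$ and $U$ as in Theorem~\ref{thm:approx}, an integer $b\ge5$, and a proper ideal $I$ of $K[X]=K[X_1,\ldots,X_n]$. Put
\[
        L:=3b^{n+1},\qquad \fm:=(X_1,\ldots,X_n).
\]
For $k\ge0$, let $\cR_k$ be the image in $K[X]/I$ of the polynomials of total degree at most $k$. Define
\[
        W:=\bigoplus_{k=0}^{L}\cR_L\,Y^k,\qquad \cA:=K[X]/(I+\fm^{bL}).
\]
Truncation of $U$ gives an element of $\cA$. Substituting this element for $Y$ defines a $K$-linear map
\[
        \pi\colon W\longrightarrow\cA.
\]
The operator $\theta=Y\,\partial/\partial Y$ acts diagonalizably on $W$, with eigenvalues $0,\ldots,L$.

\begin{lemma}[Dimension count]\label{lem:count}
One has $3b\dim\cA\le\dim W$.
\end{lemma}
\begin{proof}
Fix a monomial order that refines the total degree. Call a monomial standard if it is not the leading monomial of an element of $I$. The standard monomials of degree at most $k$ form a basis of $\cR_k$, and every divisor of a standard monomial is standard. Therefore the map
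\[
        X_1^{i_1}\cdots X_n^{i_n}\longmapsto X_1^{\lfloor i_1/b\rfloor}\cdots X_n^{\lfloor i_n/b\rfloor}
\]
sends standard monomials of degree at most $bL$ to standard monomials of degree at most $L$. Its fibers have at most $b^n$ elements. Since $\cR_{bL}$ maps onto $\cA$, we obtain $\dim\cA\le b^n\dim\cR_L$. On the other hand, $\dim W=(L+1)\dim\cR_L$.
\end{proof}

\begin{proposition}[A subspace of minimal slope]\label{prop:stable}
There is a nonzero $\theta$-invariant $K$-subspace $V\subset W$ with the following properties, where $r=\dim V$ and $\rho=\dim\pi(V)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item One has $3b\rho\le r$.
\item If $0\ne V'\subsetneq V$ is $\theta$-invariant, with $r'=\dim V'$ and $\rho'=\dim\pi(V')$, then
\[
        \rho'r\ge\rho r'+1.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
The space $W$ is nonzero because $I$ is proper. The slope $\dim\pi(V)/\dim V$ takes finitely many values on nonzero $\theta$-invariant subspaces. Among the subspaces of minimal slope, choose $V$ of minimal dimension. Comparison with $W$ gives (i), by Lemma~\ref{lem:count}. A subspace $V'$ as in (ii) has strictly larger slope than $V$, so the integer $\rho'r-\rho r'$ is positive.
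\end{proof}

We fix such a space $V$. It has a basis of $\theta$-eigenvectors, represented by polynomials
\[
        e_i=Q_i(X)Y^{k_i}\qquad(1\le i\le r),
\]
where $Q_i\in\OK[X]$, $Q_i\notin I$, $\deg Q_i\le L$ and $0\le k_i\le L$. Choose $g_1,\ldots,g_\rho\in K[X]$ whose classes form a basis of $\pi(V)$, and write $\pi(e_i)=\sum_lc_{li}g_l$. After dividing the $g_l$ by a positive integer, we may assume that $c_{li}\in\OK$. By the definition of $\pi$,
\begin{equation}\label{eq:expansion}
        Q_iU^{k_i}=\sum_{l=1}^{\rho}c_{li}g_l+Z_i+E_i,
\end{equation}
where $Z_i\in I$ and $E_i$ is a power series with no term of degree less than $bL$. All other terms of \eqref{eq:expansion} are convergent, so $E_i$ is convergent. Hence
\begin{equation}\label{eq:tail}
        |E_i(w)|=O\bigl(\|w\|^{bL}\bigr)\qquad(w\to0).
\end{equation}

\section{Pad\'e approximants and a Wronskian estimate}\label{sec:pade}
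We keep the notation of Section~\ref{sec:stable} and assume that $\rho\ge1$. Let $N\ge4r^3$ be an integer, and put
\[
        \eta:=\frac1{4r^2},\qquad T:=\left\lfloor(1-\eta)\frac{rN}{\rho}\right\rfloor.
\]
Proposition~\ref{prop:stable}(i) gives $T\ge\frac94bN-1$, and thus
\begin{equation}\label{eq:T}
        (b+1)N\le T\le rN.
\end{equation}
For $P=\sum_iP_i(t)e_i\in V[t]$ and $\mu\ge0$, define
\[
        P_{i,\mu}:=\Bigl(\frac{d}{dt}+k_i\Bigr)^{\mu}P_i,
        \qquad
        R_l(t):=\sum_{i=1}^rc_{li}P_i(t)\exp(k_it)\quad(1\le l\le\rho).
\]
Then
\begin{equation}\label{eq:remainder}
        \pi\bigl(\exp(t\theta)P(t)\bigr)=\sum_{l}R_l(t)g_l,
        \qquad
        R_l^{(\mu)}(t)=\sum_ic_{li}P_{i,\mu}(t)\exp(k_it).
\end{equation}

We use Siegel's lemma in the following form \cite[Chapter~I]{Lang}. A system of $u$ homogeneous linear equations in $v>u$ unknowns, with coefficients in $\OK$ of house at most $B\ge1$, has a nonzero solution in $\OK^v$ of house at most $c_K(c_KvB)^{u/(v-u)}$. The constant $c_K$ depends only on $K$.

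\begin{lemma}[Construction]\label{lem:construction}
There is a nonzero $P\in V[t]$, with $P_i\in\OK[t]$ of degree less than $N$, such that
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\ord_{t=0}R_l\ge T$ for $1\le l\le\rho$;
\item for $0\le\mu\le N$, the coefficients of every $P_{i,\mu}$ have house at most $N!\,C_1^N$, where $C_1$ is independent of $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
We look for
\[
        P_i(t)=\sum_{a=0}^{N-1}x_{i,a}\frac{N!}{a!}t^a,\qquad x_{i,a}\in\OK.
\]
Condition (i) is equivalent to the system
\[
        \sum_{i=1}^r\ \sum_{a\le\min(\nu,N-1)}c_{li}\binom{\nu}{a}k_i^{\nu-a}x_{i,a}=0
        \qquad(1\le l\le\rho,\ 0\le\nu<T).
\]
There are $rN$ unknowns and $\rho T\le(1-\eta)rN$ equations. By \eqref{eq:T}, the coefficients have house $O((L+1)^{rN})$. The exponent in Siegel's lemma is at most $1/\eta$, which is independent of $N$. Hence there is a nonzero solution of house $e^{O(N)}$.

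The operator $d/dt+k_i$ replaces $x_{i,a}$ by $x_{i,a+1}+k_ix_{i,a}$, where $x_{i,N}=0$. It multiplies the largest house by at most $L+1$. This gives (ii).
\end{proof}

Fix $P$ as in Lemma~\ref{lem:construction}. Let $V'$ be the smallest $\theta$-invariant subspace of $V$ with $P\in V'[t]$, and put $r'=\dim V'$ and $\rho'=\dim\pi(V')$.

\begin{lemma}[The Wronskian]\label{lem:wronskian}
Let $e'_1,\ldots,e'_{r'}$ be any basis of $V'$ with $\theta e'_i=k'_ie'_i$, and write $P=\sum_iP'_ie'_i$, where the prime does not denote a derivative. Then the polynomial
\[
        \Delta(t):=\det\Bigl(\Bigl(\frac{d}{dt}+k'_i\Bigr)^{\mu}P'_i\Bigr)_{0\le\mu<r',\ 1\le i\le r'}
\]
is nonzero, and
\[
        \deg\Delta\le r'N,\qquad \ord_{t=0}\Delta\ge\rho'(T-r).
\]
\end{lemma}
\begin{proof}
We claim that the series $S_i=P'_i(t)\exp(k'_it)$ are linearly independent over $K$. Exponentials with distinct exponents are linearly independent over $K(t)$. A relation among the $S_i$ would therefore give a nontrivial $K$-linear relation among the $P'_i$ that belong to a single eigenvalue. Such a relation defines a $\theta$-invariant hyperplane of $V'$ containing all coefficients of $P$, contrary to the choice of $V'$.

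The Wronskian of the $S_i$ is thus nonzero. It equals $\exp(\sum_ik'_it)\Delta(t)$, so $\Delta\ne0$. The degree bound holds because each entry has degree less than $N$.

By \eqref{eq:remainder} and Lemma~\ref{lem:construction}(i),
\[
        \sum_iS_i(t)\,\pi(e'_i)=\pi\bigl(\exp(t\theta)P(t)\bigr)\equiv0\pmod{t^T}.
\]
The vectors $\pi(e'_i)$ span a space of dimension $\rho'$. Hence, after an invertible constant linear change of the $S_i$, we may assume that $\rho'$ of them vanish to order at least $T$. The corresponding $\rho'$ columns of the Wronskian matrix are then divisible by $t^{T-r}$.
\end{proof}

\begin{proposition}[Nonvanishing away from the origin]\label{prop:nonvanishing}
For every $s\in\Qbar^\times$ and every nonzero $(u_1,\ldots,u_r)\in\Qbar^r$, there is an integer $\mu$ with $0\le\mu\le N$ such that
\[
        \sum_{i=1}^ru_iP_{i,\mu}(s)\ne0.
\]
\end{proposition}
\begin{proof}
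We first show that $V'=V$. Otherwise $r'\le r-1$, and Proposition~\ref{prop:stable}(ii) gives $\rho'r/\rho\ge r'+1/r$. Since $\rho'(r+1)\le2r^2$ and $N\ge4r^3$, it follows that
\[
        \rho'(T-r)\ge(1-\eta)\Bigl(r'+\frac1r\Bigr)N-2r^2
        \ge r'N+\frac{3N}{4r}-2r^2>r'N.
\]
This contradicts Lemma~\ref{lem:wronskian}.

We may therefore apply that lemma with the basis $e_1,\ldots,e_r$. Since $s\ne0$, it gives
\begin{equation}\label{eq:ord-upper}
        \ord_{t=s}\Delta\le rN-\rho(T-r)\le\eta rN+\rho(r+1)\le\frac N4+2r^2\le N-r.
\end{equation}
Suppose that the conclusion fails. Then the formal series
\[
        \sum_iu_iP_i(s+t)\exp(k_it)
\]
vanishes to order at least $N+1$ at $t=0$. The Wronskian of the series $P_i(s+t)\exp(k_it)$ is $\exp(\sum_ik_it)\Delta(s+t)$. Some $u_i$ is nonzero, so a column operation shows that this Wronskian vanishes to order at least $N+1-(r-1)$ at $t=0$. This contradicts \eqref{eq:ord-upper}.
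\end{proof}

\section{Proof of \texorpdfstring{Theorem~\ref{thm:approx}}{Theorem 1.4}}\label{sec:proof-approx}
\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Suppose that the theorem is false. Then there are real numbers $H_j\to\infty$ and triples $(s_j,y_j,w_j)$ that satisfy its hypotheses with $H=H_j$, and for which
\[
        \delta_j:=y_j-\exp(s_j)U(w_j)
\]
has absolute value less than $e^{-CH_j}$. Since $s_j\to0$ and $w_j\to0$, we have $|\exp(s_j)|=|U(w_j)|=|y_j|=1$ for large $j$.

\smallskip
\noindent\emph{Choice of the auxiliary space.}
Apply Section~\ref{sec:stable} with
\[
        b:=5A^3,\qquad I:=\{Q\in K[X]:Q(w_j)=0\text{ for all large }j\}.
\]
This fixes $L$, $V$, $Q_i$, $g_l$ and $c_{li}$. All implied constants below are independent of $j$. Put
\[
        M_j:=A^2LH_j.
\]
Since $bL/A=5A^2L=15A^2b^{n+1}\le C$, we have
\begin{equation}\label{eq:small}
        \|w_j\|^{bL}\le e^{-5M_j},\qquad |\delta_j|\le e^{-5M_j}.
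\end{equation}
The finitely many polynomials $Z_i$ vanish at $w_j$ for large $j$. Hence \eqref{eq:expansion} and \eqref{eq:tail} give
\begin{equation}\label{eq:specialized}
        \Bigl|Q_i(w_j)U(w_j)^{k_i}-\sum_{l=1}^\rho c_{li}g_l(w_j)\Bigr|=O(e^{-5M_j})\qquad(1\le i\le r).
\end{equation}

Because $Q_1\notin I$, there are infinitely many $j$ with $Q_1(w_j)\ne0$. From now on $j$ is a large index with this property. We have $h(Q_1(w_j))\le ALH_j+O(1)$, so \eqref{eq:liouville} gives $\log|Q_1(w_j)|\ge-M_j-O(1)$. If $\rho$ were $0$, this would contradict \eqref{eq:specialized}. Thus $\rho\ge1$, and Section~\ref{sec:pade} applies.

\smallskip
\noindent\emph{A nonzero algebraic number.}
Set
\[
        N:=\left\lfloor\frac{LH_j}{\log H_j}\right\rfloor.
\]
For large $j$ we have $4r^3\le N\le H_j$. Let $P$ be given by Lemma~\ref{lem:construction} for this $N$. The vector $(Q_i(w_j)y_j^{k_i})_i$ is nonzero. By Proposition~\ref{prop:nonvanishing}, there is $\mu\le N$ such that
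\[
        \alpha_j:=\sum_{i=1}^rP_{i,\mu}(s_j)\,Q_i(w_j)\,y_j^{k_i}\ne0.
\]

\smallskip
\noindent\emph{The lower bound.}
The number $\alpha_j$ is the value at $(s_j,w_j,y_j)$ of a polynomial over $\OK$. This polynomial has degree less than $N$ in $t$, total degree at most $L$ in $X$, and degree at most $L$ in $Y$. By Lemma~\ref{lem:construction}(ii), the sum of the houses of its coefficients is at most $N!\,e^{O(N)}$. Therefore
\[
\begin{aligned}
        h(\alpha_j)&\le N\log N+O(N)+N\,h(s_j)+L\,h(w_j)+L\,h(y_j)\\
        &\le\bigl(1+3A+o(1)\bigr)LH_j,
\end{aligned}
\]
where we used \eqref{eq:hyp} and $N\log N\le N\log H_j\le LH_j$. Since $\alpha_j$ has degree at most $A$, Liouville's inequality gives
\begin{equation}\label{eq:lower}
        \log|\alpha_j|\ge-\bigl(4+o(1)\bigr)M_j.
\end{equation}

\smallskip
\noindent\emph{The upper bound.}
The polynomials $P_{i,\mu}$ and $Q_i$ have coefficients in $\OK$, so $|P_{i,\mu}(s_j)|\le1$ and $|Q_i(w_j)|\le1$. Replacing $y_j$ by $\exp(s_j)U(w_j)$ therefore changes $\alpha_j$ by at most $|\delta_j|$ in absolute value. Using \eqref{eq:small}, \eqref{eq:specialized} and \eqref{eq:remainder}, we obtain
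\begin{equation}\label{eq:main-term}
        \Bigl|\alpha_j-\sum_{l=1}^\rho g_l(w_j)R_l^{(\mu)}(s_j)\Bigr|=O(e^{-5M_j}).
\end{equation}
All derivatives of $R_l$ at $0$ lie in $\OK$. By \eqref{eq:T}, the series $R_l^{(\mu)}$ vanishes at $0$ to order at least $T-\mu\ge bN$. Since $|\nu!|\ge p^{-\nu}$ and $p|s_j|<1$, it follows that
\[
        \bigl|R_l^{(\mu)}(s_j)\bigr|\le\max_{\nu\ge bN}\frac{|s_j|^\nu}{|\nu!|}
        \le\bigl(pH_j^{-1/A}\bigr)^{bN}=e^{-(5+o(1))M_j}.
\]
The numbers $g_l(w_j)$ are bounded, so \eqref{eq:main-term} gives
\[
        \log|\alpha_j|\le-\bigl(5+o(1)\bigr)M_j.
\]
For large $j$ this contradicts \eqref{eq:lower}.
\end{proof}

\section{Proof of \texorpdfstring{Theorems~\ref{thm:height} and~\ref{thm:HL}}{Theorems 1.1 and 1.3}}\label{sec:proof-main}
We first apply Theorem~\ref{thm:approx} to the whole space $\cL_d$.

\begin{proposition}[Transcendence in $\cL_d$]\label{prop:L}
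Let $d\ge2$ with $p\mid d$, and let $\lambda\in\cL_d$. Then $\lambda$ is zero or transcendental, and it satisfies the conclusion of Theorem~\ref{thm:HL}\textup{(b)}.
\end{proposition}
\begin{proof}
Fix $m$ and an approximation datum as in \eqref{eq:L}.

Suppose that $\lambda$ is algebraic and nonzero. Put $H=d^j$ and $s=md^j\lambda$. Since $p\mid d$, we have
\begin{equation}\label{eq:wild}
        h(s)=O(\log H),\qquad 0<|s|=O(p^{-j})=O\bigl(H^{-\log p/\log d}\bigr).
\end{equation}
Hence there is an integer $A$ such that $(s,y_j,w_j)$ satisfies the hypotheses of Theorem~\ref{thm:approx} for all large $j$. The conclusion of that theorem contradicts \eqref{eq:L}.

Now suppose that infinitely many nonzero $\beta$ of degree at most $D$ satisfy
\[
        |\lambda-\beta|\le\exp\bigl(-e^{\varepsilon h(\beta)}\bigr).
\]
By Northcott's theorem their heights tend to infinity. For each such $\beta$, let $j$ be the largest integer with $d^j\le e^{\varepsilon h(\beta)/2}$, and put $H=d^j$ and $s=md^j\beta$. Then $h(\beta)=O(\log H)$ and $|\beta|$ is bounded, so \eqref{eq:wild} holds again. The degrees $[K(\beta):\Q]$ are bounded as well. Thus Theorem~\ref{thm:approx} applies to $(s,y_j,w_j)$ with a fixed $A$, once $h(\beta)$ is large. On the other hand, \eqref{eq:L} gives
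\[
        \bigl|\exp(s)U(w_j)-y_j\bigr|=\bigl|\exp(md^j\beta)-\exp(md^j\lambda)\bigr|\le|\beta-\lambda|\le e^{-H^2}.
\]
This contradicts Theorem~\ref{thm:approx} when $H$ is large.
\end{proof}

To exclude the value zero we use the following known result. It is due to Nguyen \cite{Nguyen} over $\C$ and to Xie at an arbitrary place.

\begin{theorem}[{\cite[Theorem~1.13(i)]{Xie}}]\label{thm:Xie}
Let $f_1,\ldots,f_n\in\Qbar[z]$ be non-integrable polynomials of the same degree $d\ge2$. Let $a_1,\ldots,a_n\in\Qbar$ have sufficiently large absolute value in $\Cp$, in terms of the $f_i$. For all integers $m_1,\ldots,m_n$, the number $\prod_i\Phi_{f_i}(a_i)^{m_i}$ is transcendental or a root of unity.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:HL}]
By Lemma~\ref{lem:closure} and Proposition~\ref{prop:member}, we have $\lambda\in\cL_d$. Parts (a) and (b) follow from Proposition~\ref{prop:L}.

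For (c), it is enough to show that $\lambda=0$ implies both $\sum_ic_i\gamma_{f_i,p}(a_i)=0$ and $\log_p\alpha=0$. Indices with bounded orbit contribute nothing and may be discarded. Replacing $(a_i,c_i)$ by $(f_i^k(a_i),d^{-k}c_i)$, we may assume that the $a_i$ lie in $\Omega_{f_i}$ and are large enough for Theorem~\ref{thm:Xie}. Choose an integer $m\ge1$ with all $mc_i\in\Z$, and put
\[
        \xi:=\prod_i\Phi_{f_i}(a_i)^{mc_i}.
\]
Then $\log_p(\xi\alpha^m)=m\lambda=0$. The kernel of $\log_p$ consists of the products of rational powers of $p$ with roots of unity. Hence $\xi$ is algebraic, and so it is a root of unity by Theorem~\ref{thm:Xie}. It follows that $\log_p\alpha=0$ and that
\[
        m\sum_ic_i\gamma_{f_i,p}(a_i)=-\ord_p\xi=0.
\]
The last assertion of the theorem is the case $n=1$, $c_1=1$, $\alpha=1$ of (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
For each prime $q$, put
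\[
        \Gamma_q:=\sum_{\sigma\colon K\to\C_q}\gamma_{f^\sigma,q}(\sigma a).
\]
These are nonnegative rational numbers, almost all zero. Moreover $\Gamma_q=0$ if and only if the orbit is bounded at every place above $q$. Let $m$ be a common denominator of the $\Gamma_q$, and let $\alpha$ be the positive integer $\prod_{q\ne p}q^{m\Gamma_q}$. Then \eqref{eq:height} becomes
\[
        m[K:\Q]\,\hh_{f,p}(a)=m\sum_{\sigma\colon K\to\Cp}\ell_{f^\sigma}(\sigma a)+\log_p\alpha.
\]
This number is zero or transcendental by Theorem~\ref{thm:HL}(a).

If the orbit is bounded at every finite place, then every term vanishes. Conversely, suppose that $f$ is non-integrable and $\hh_{f,p}(a)=0$. Each $f^\sigma$ is non-integrable, so Theorem~\ref{thm:HL}(c) gives $\Gamma_p=0$ and $\log_p\alpha=0$. Since $\alpha$ is a positive integer prime to $p$, we get $\alpha=1$. Hence $\Gamma_q=0$ for every $q$.
\end{proof}

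\begin{proof}[Proof of Corollary~\ref{cor:numerators}]
Put $x_j=f^j(a)$, and let $B$ be the prime-to-$p$ part of the denominator of $a$. Since $f$ is monic over $\Z[1/p]$, the prime-to-$p$ part of the denominator of $x_j$ is $B^{d^j}$. In particular, $\hh_{f,p}(a)=\ell_f(a)+\log_pB$. We may take $\kappa=1$. For large $j$ we then have
\[
        \log_pA_j=\log_px_j+d^j\log_pB=d^j\,\hh_{f,p}(a)-\log_p\varphi(1/x_j).
\]
By \eqref{eq:growth}, $d^{-j}\log_p\varphi(1/x_j)\to0$. This proves the limit formula, and Theorem~\ref{thm:height} gives the transcendence.

The polynomial $z^2+c$ is integrable only for $c\in\{0,-2\}$. For $f(z)=z^2+1/2$ and $p=2$, one has $|f(z)|=2$ if $|z|\le1$, and $|f(z)|=|z|^2$ if $|z|\ge2$. Thus every rational orbit is unbounded.
\end{proof}

\section{Extensions to several variables}\label{sec:several}
Let $F$ and $x$ be as in Theorem~\ref{thm:several}, defined over a number field $K$. Put
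\[
        R(X):=F_0(1,X),\qquad \tau(X):=\bigl(F_i(1,X)/R(X)\bigr)_{1\le i\le n}.
\]
Then $R(0)=1$ and $\tau(0)=0$, and the differential of $\tau$ at $0$ is nilpotent. We write $\tau^i$ for the $i$-th iterate of $\tau$. The next lemma is the usual product construction of a B\"ottcher function.

\begin{lemma}[A B\"ottcher function]\label{lem:bottcher-several}
There is a convergent series $\varphi\in K[\![X]\!]$ with $\varphi(0)=1$ and
\[
        \varphi^d=R\cdot(\varphi\circ\tau).
\]
\end{lemma}
\begin{proof}
The iterate $\tau^n$ has no constant or linear terms. Write $\|\cdot\|_\epsilon$ for the Gauss norm on the closed polydisc of radius $\epsilon$. There is $C_2\ge1$ such that, for all sufficiently small $\epsilon$,
\[
        \|\tau^n\|_\epsilon\le C_2\epsilon^2,\qquad
        \|\log(R\circ\tau^i)\|_\epsilon\le C_2\epsilon\quad(0\le i<n).
\]
Fix such an $\epsilon$ with $C_2\epsilon\le1/p$. Induction gives $\|\tau^{kn}\|_\epsilon\le C_2^{-1}p^{-2^k}$. Hence, for $0\le i<n$, the series $\log(R\circ\tau^{kn+i})$ has norm at most $p^{-2^k}$. It also has no term of degree less than $2^k$. Therefore
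\[
        \Lambda:=\sum_{i\ge0}d^{-i-1}\log(R\circ\tau^i)
\]
converges both formally in $K[\![X]\!]$ and in the Gauss norm. It satisfies $\Lambda(0)=0$ and $d\Lambda=\log R+\Lambda\circ\tau$. The series $\varphi=\exp\Lambda$ converges on a smaller polydisc and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:several}]
For large $j$ put
\[
        w_j:=(x_{j,i}/x_{j,0})_{1\le i\le n},\qquad \xi_j:=x_{j,0}\,\varphi(w_j).
\]
Then $w_{j+1}=\tau(w_j)$ and $x_{j+1,0}=x_{j,0}^dR(w_j)$. By Lemma~\ref{lem:bottcher-several}, $\xi_{j+1}=\xi_j^d$ for large $j$. Replacing $x$ by an iterate only multiplies the limit in question by a power of $d$. We may thus assume that $\xi_j=\xi_0^{d^j}\ne0$ for all $j\ge0$. Then
\[
        d^{-j}\log_px_{j,0}=\log_p\xi_0-d^{-j}\log_p\varphi(w_j)\longrightarrow\log_p\xi_0,
\]
because $\|w_j\|\le e^{-cd^j}$. So $G_F(x)=\log_p\xi_0$.

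Since $F$ has degree $d$, one has $h(F^j(x))=O(d^j)$. Hence $U=1/\varphi$, $w_j$ and $y_j=x_{j,0}$ form an approximation datum, and $\xi_0^{d^j}U(w_j)=y_j$. By Lemma~\ref{lem:closure}, $G_F(x)$ lies in the $\Q$-vector space $\cL_d$. All assertions now follow from Propositions~\ref{prop:member} and~\ref{prop:L}.
\end{proof}

\begin{corollary}[H\'enon maps]\label{cor:henon}
Let $f\in\Qbar[z]$ be monic of degree $d\ge2$ with $p\mid d$, and let $\delta\in\Qbar^\times$. Let $(x_j)_{j\ge0}$ be a sequence of algebraic numbers, unbounded in $\Cp$, such that
\[
        x_{j+1}=f(x_j)-\delta x_{j-1}\qquad(j\ge1).
\]
Then $\lim_{j\to\infty}d^{-j}\log_px_j$ exists and is zero or transcendental.
\end{corollary}
\begin{proof}
The vectors $(x_j,x_{j-1},1)$ form an orbit of
\[
        F(X_0,X_1,X_2)=\bigl(X_2^df(X_0/X_2)-\delta X_1X_2^{d-1},\ X_0X_2^{d-1},\ X_2^d\bigr).
\]
This map fixes $(1,0,0)$. The germ $\tau=(X_2^{d-1}/R,\,X_2^d/R)$ has nilpotent differential. Choose $R_0\ge1$ such that $|f(z)-\delta z'|=|z|^d$ whenever $|z|>R_0$ and $|z'|\le|z|$. Since the sequence is unbounded, some index $j$ satisfies $|x_j|>R_0$ and $|x_j|\ge|x_{j-1}|$. From that index on, $|x_{j+1}|=|x_j|^d$. Hence there is $c>0$ such that $|x_{j-1}/x_j|$ and $|1/x_j|$ are at most $e^{-cd^j}$ for large $j$. Theorem~\ref{thm:several} applies.
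\end{proof}

\end{document}
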